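\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{remark}
\newtheorem{ntn}[lem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\bA}{\bar A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
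\DeclareMathOperator{\length}{length}

\begin{document}

\title{Krull dimension of quantized symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every factor ring of a quantized conical symplectic resolution has
Krull dimension equal to half its Gelfand--Kirillov dimension, and that every
prime ideal is the annihilator of a simple holonomic module.
\end{abstract}

\maketitle

The Weyl algebra on $2n$ generators has Gelfand--Kirillov dimension $2n$ and
Krull dimension $n$ \cite{RG}. For related algebras the Krull dimension has been
harder to find, partly because they can have very small modules. Smith completed
its computation for the primitive factors of $U(\mathfrak{sl}_2)$ \cite{S1} and
gave upper bounds for factor rings of $U(\fg)$, with $\fg$ semisimple \cite{S2}.
The case of $U(\fg)$ itself was settled by Levasseur \cite{Le}, and again by
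Ardakov and Grojnowski \cite{AG} by means of localization. Deformations of
Kleinian singularities of type $\mathsf A$ are treated in \cite{Ho}, and torus
reductions of Weyl algebras in \cite{MV}.

Quantizations of conical symplectic resolutions \cite{BPW} provide a common
setting for such questions, which also contains finite $W$-algebras at a fixed
central character and quantized quiver varieties; see \cite{Be} for a recent
comparison with Weyl algebras. Losev \cite{Lo} proved the Bernstein inequality
for these algebras and showed that their holonomic modules have finite length.
To our knowledge their Krull dimension was not known in general. Nor was it known
whether each primitive ideal is the annihilator of a holonomic module: Duflo's
theorem \cite{Du} and its extension by Ginzburg \cite{Gi} rely on highest weight
modules, which need not be available. Theorem \ref{main} below settles both
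questions, for all resolutions, all quantization parameters and all factor rings.

\section{The Krull dimension problem}

This section collects what we need about resolutions and their quantizations and
states the theorem. The ground field is $\C$.

\subsection{Conical symplectic resolutions}

\begin{dfn}
A \emph{conical symplectic resolution} is a smooth connected symplectic variety
$(\tX,\omega)$ with an action of $\C^\times$ such that:
\begin{enumerate}
\item the graded algebra $\C[X]:=\C[\tX]$ is finitely generated by elements of
positive degree;
\item the map $\pi:\tX\to X=\operatorname{Spec}\C[X]$ is projective and
birational;
\item the Poisson bracket has degree $-k$ for some $k>0$.
\end{enumerate}
We put $\dim\tX=2n$. For a nonempty closed subset $Z\subset\tX$ we let $\rho(Z)$
be the largest $c\geq0$ such that $\omega^c$ does not vanish identically on the
smooth locus of $Z$. We put $\rho(\varnothing)=-1$.
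\end{dfn}

\begin{lem}\label{rank}
Let $Z,Z'\subset\tX$ be closed and nonempty.

1) If $Z'\subset Z$ then $\rho(Z')\leq\rho(Z)$. In general $\rho(Z\cup Z')$ is the
larger of $\rho(Z)$ and $\rho(Z')$.

2) $\dim Z\leq n+\rho(Z)$, with equality if $Z$ is coisotropic.

3) $2\rho(Z)\leq\dim\pi(Z)$ and $\rho(\pi^{-1}\pi(Z))=\rho(Z)$.
\end{lem}

\begin{proof}
1) It suffices to prove the first claim for $Z$ and $Z'$ irreducible. The form
$\omega^{\rho(Z)+1}$ pulls back to zero on a resolution of $Z$. Some subvariety
of this resolution maps onto $Z'$, and by generic smoothness the form vanishes on
the smooth locus of $Z'$.

2) If $\omega$ has rank $2c$ on a subspace $W$ of a tangent space, then
$\dim W=2c+\dim(W\cap W^\perp)\leq 2c+2n-\dim W$. Equality holds when
$W^\perp\subset W$.

3) Let $Z_1$ be closed and irreducible, with image $Y$. By
\cite[Lemma 2.9]{Ka}, on a dense open subset of $Z_1$ the form $\omega$ is the
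pullback of a rational $2$-form on $Y$. This gives the inequality.

This $2$-form depends only on $Y$. Indeed, the argument of 1) shows that it does
not change if $Z_1$ is replaced by an irreducible subvariety which still
dominates $Y$, and the fibre of $\pi$ over the generic point of $Y$ is connected
because $X$ is normal. Hence $\rho(Z_1)$ depends only on $\pi(Z_1)$. If
$Z_1\subset\pi^{-1}\pi(Z)$, then some irreducible closed $Z_2\subset Z$ has the
same image as $Z_1$, so $\rho(Z_1)=\rho(Z_2)\leq\rho(Z)$.
\end{proof}

\subsection{Quantizations and Harish-Chandra bimodules}

We use the conventions of \cite[\S2.2]{Lo}. A \emph{quantization} of $\tX$ is a
sheaf of algebras $\cD$ on the $\C^\times$-stable open sets, with a complete and
separated increasing $\Z$-filtration, such that
$[\cD_{\leq i},\cD_{\leq j}]\subset\cD_{\leq i+j-k}$ and
$\gr\cD=\mathcal O_{\tX}$ as graded Poisson algebras. The algebra
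$$A=\Gamma(\tX,\cD)$$
is called a \emph{quantized conical symplectic resolution}. Since
$\mathcal O_{\tX}$ has no higher cohomology, neither has $\cD$, and
$\gr A=\C[X]$. In particular $A$ is noetherian. Replacing $\omega$ by $-\omega$
shows that $A^{\mathrm{op}}$ is an algebra of the same kind.

A $\cD$-module $\cN$ is \emph{coherent} if it has a good filtration, that is, a
complete and separated filtration with $\gr\cN$ coherent. For a stable affine
open set $U$ the functor $\cN\mapsto\cN(U)$ is exact, and
$\gr\cN(U)=\Gamma(U,\gr\cN)$. The support $\Supp\cN$ of $\gr\cN$ is coisotropic
by Gabber's theorem \cite{Ga}. On modules whose support has dimension at most
$s$, the sum of the multiplicities of $\gr\cN$ along the $s$-dimensional
components is additive in exact sequences.

\begin{ntn}
For a finitely generated $A$-module $M$ we write $V(M)\subset X$ for the support
of $\gr M$, taken with respect to a good filtration. Thus $\GK M=\dim V(M)$. We
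put
$$\rho(M)=\rho\bigl(\pi^{-1}V(M)\bigr).$$
By Lemma \ref{rank}, $\rho(M)=\max(\rho(M'),\rho(M/M'))$ for every submodule
$M'$, and $\rho(M)=-1$ only for $M=0$. The module is \emph{holonomic} if
$\rho(M)\leq0$. This agrees with the definition in \cite{Lo}, by the appendix to
that paper.
\end{ntn}

\begin{dfn}
Let $A'$ and $A$ come from two quantizations of $\tX$. An $(A',A)$-bimodule $B$
is \emph{Harish-Chandra} if it has a bimodule filtration, bounded below, such
that the two actions of $\C[X]$ on $\gr B$ coincide and make it a finitely
generated module. Such a bimodule is finitely generated on each side.
\end{dfn}

\begin{lem}\label{HC}
Let $B$ be a Harish-Chandra $(A',A)$-bimodule and $I$ an ideal of $A$.

1) If $M$ is a finitely generated $A$-module, then $B\otimes_AM$ is a finitely
generated $A'$-module and $V(B\otimes_AM)\subset V(M)$.

2) The subquotient bimodules of $B$ and the bimodules $\Tor_i^A(B,A/I)$ are
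Harish-Chandra. So is the $(A,A')$-bimodule $\Hom_A(B,A/I)$ of right module maps.
\end{lem}

\begin{proof}
For the natural filtrations, $\gr(B\otimes_AM)$ is a quotient of
$\gr B\otimes_{\C[X]}\gr M$, and $\gr\Hom_A(B,A/I)$ embeds in
$\Hom_{\C[X]}(\gr B,\gr(A/I))$. The spectral sequence of the filtered bar complex
shows that $\gr\Tor_i^A(B,A/I)$ is a subquotient of
$\Tor_i^{\C[X]}(\gr B,\gr(A/I))$. For subquotients of $B$ use the induced
filtrations.
\end{proof}

The global sections functor of $\cD$ need not be an equivalence. It becomes one
after twisting by a high power of an ample line bundle, in the following sense.

\begin{thm}[Braden--Proudfoot--Webster {\cite[\S5]{BPW}}; see also
{\cite[\S2.2]{Lo}}]\label{loc}
There is a quantization $\cD'$ of $\tX$, with global sections $A'$, such that:

1) $\Loc=\cD'\otimes_{A'}-$ and $\Gamma$ are inverse equivalences between
finitely generated $A'$-modules and coherent $\cD'$-modules;

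2) there is an equivalence from coherent $\cD$-modules to finitely generated
$A'$-modules which carries $\cD$, with its right action of $A$, to a
Harish-Chandra $(A',A)$-bimodule $B_0$.
\end{thm}

We fix $\cD'$, $A'$ and $B_0$. For a finitely generated $A'$-module $N$, the
sheaf $\gr\Loc N$ is a quotient of $\pi^*\gr N$, while $\gr\Gamma(\Loc N)$ embeds
in $\Gamma(\gr\Loc N)$. So $V(N)=\pi(\Supp\Loc N)$, and Lemma \ref{rank} gives
\begin{equation}\label{rhoN}
\rho(N)=\dim\Supp\Loc N-n\qquad\text{for }N\neq0.
\end{equation}

\subsection{The Krull dimension}

We write $\Kdim$ for the Krull dimension of Rentschler and Gabriel. The zero
module is the only one with $\Kdim=-1$. For $c\geq0$ one has $\Kdim M\leq c$ if
in every descending chain of submodules all but finitely many factors have
$\Kdim\leq c-1$. A nonzero module is \emph{critical} if its proper quotients have
smaller Krull dimension, and every nonzero noetherian module has a critical
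submodule \cite[Ch.~15]{GW}.

\begin{thm}\label{main}
Let $A$ be a quantized conical symplectic resolution.

1) For every proper two-sided ideal $I$, the left and right Krull dimensions of
$A/I$ are both equal to $\frac12\GK A/I$. In particular
$\Kdim A=\frac12\dim\tX$.

2) Every prime ideal $P$ of $A$ is the annihilator of a simple holonomic module,
of Gelfand--Kirillov dimension $\frac12\GK A/P$.
\end{thm}

We start by attaching a bimodule to each prime ideal. Recall that a module over a
prime noetherian ring $\bA$ is \emph{torsion-free} if the regular elements of
$\bA$ act injectively on it. A finitely generated torsion-free module embeds in a
free module, and $\bA$ embeds in a finite direct sum of copies of any nonzero
torsion-free module \cite[Ch.~7]{GW}.

\begin{lem}\label{bimodule}
Let $P\subset A$ be prime and $\bA=A/P$. There is a nonzero Harish-Chandra
$(A',A)$-bimodule $B$ with $BP=0$ which is torsion-free as a right $\bA$-module.
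\end{lem}

\begin{proof}
Let $F_\bullet$ be a resolution of the left $A$-module $\bA$ by finitely
generated free modules, and put $\cT_i=H_i(\cD\otimes_AF_\bullet)$. Right
multiplications on $\bA$ lift to $F_\bullet$, uniquely up to homotopy, so $\bA$
acts on the right on each $\cT_i$.

Form the \v Cech complex of $\cD\otimes_AF_\bullet$ for a finite cover of $\tX$
by stable affine open sets. As $\cD$ has no higher cohomology, the total complex
is quasi-isomorphic to $F_\bullet$. The other spectral sequence of this double
complex gives a finite filtration of the right module $\bA$ whose factors are
subquotients of the $H^i(\tX,\cT_i)$. A product of nonzero ideals of $\bA$ is
nonzero, so $\bA$ acts faithfully on some $\cT_i$.

By Theorem \ref{loc}, $\bA$ then acts faithfully on $B_1=\Tor_i^A(B_0,\bA)$. The
torsion submodule $B_2$ of the right $\bA$-module $B_1$ is a subbimodule. It is
finitely generated on the left, so by the Ore condition one regular element of
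$\bA$ kills it. Hence $B_2\neq B_1$, and $B=B_1/B_2$ has the required properties
by Lemma \ref{HC}.
\end{proof}

\section{Construction of the module}

Throughout this section $P$ is a prime ideal, $\bA=A/P$ and $d=\frac12\GK\bA$. We
construct a torsion-free $\bA$-module which has growth at most $d$ over a larger
field of scalars.

\begin{dfn}
Let $E$ be a vector space over a field $K$ and $\Sigma$ a finite set of
$K$-linear operators on it. We say that $(E,\Sigma)$ has \emph{growth at most
$h$} over $K$ if, for each $q\in E$, the images of $q$ under the words of length
at most $j$ in $\Sigma$ span a $K$-space of dimension $O(j^h)$. For a module over
$A\otimes K$ we take for $\Sigma$ a finite set of generators of $A$.
\end{dfn}

\begin{prop}\label{module}
There are a finitely generated field extension $K$ of $\C$ and a nonzero
$\bA\otimes K$-module $E$ which is torsion-free over $\bA$ and has growth at most
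$d$ over $K$.
\end{prop}

Since we may exchange $A$ and $A^{\mathrm{op}}$, it is enough to construct a
right module. Take $B$ as in Lemma \ref{bimodule}, and put $\cQ=\Loc B$ and
$Z=\Supp\cQ$. The algebra $\bA$ acts on the right on $\cQ$, and its regular
elements act injectively because $\Loc$ is exact. We give $\cQ$ the good
filtration induced by that of $B$, so that $A_{\leq i}$ raises degrees by at most
$i$. Since $\pi(Z)=V(B)\subset V(\bA)$, Lemma \ref{rank} gives
\begin{equation}\label{dimZ}
\dim Z\leq n+d.
\end{equation}

We first localize at a fixed locus which attracts $Z$. Choose homogeneous
sections $s_0,\dots,s_N$ of an equivariant line bundle which embed $\tX$ as a
closed subvariety of $X\times\mathbb P^N$. Among those not vanishing identically
on $Z$, let $s$ be one of least degree. The set $U=\{s\neq0\}$ is stable and
affine. The algebra $\C[Z\cap U]$ is generated by the images of $\C[X]$ and of
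the $s_i/s$, so it is nonnegatively graded.

Let $\eta$ be a prime ideal of $\C[U]_0$ which is minimal over the kernel of
$\C[U]_0\to\C[Z\cap U]_0$. Let $\kappa$ be its residue field, and $\sigma$ the
transcendence degree of $\kappa$ over $\C$. With $f$ running through
$\C[U]_0\smallsetminus\eta$, put
$$D=\varinjlim\cD'(U_f),\qquad Q=\varinjlim\cQ(U_f),\qquad R=\gr D=\C[U]_\eta .$$
Then $Q$ is a nonzero $(D,\bA)$-bimodule, torsion-free over $\bA$. The ring
$\bar R=\C[Z\cap U]_\eta$ is a nonnegatively graded affine $\kappa$-algebra with
$\bar R_0=\kappa$, of dimension at most $\dim Z-\sigma$. Let $\fm$ be the kernel
of $R\to\bar R\to\kappa$, and let $\fn$ be the kernel of
$D_{\leq0}\to R_0\to\kappa$. Note that $D_{<0}\subset\fn$.

The module $\Gamma(U,\gr\cQ)$ has a finite filtration whose factors are finitely
generated graded $\C[Z\cap U]$-modules. Its degrees are therefore bounded below.
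The filtrations of the $\cQ(U_f)$ are separated, so $Q_{\leq j}=0$ for $j\ll0$.
Likewise $\gr Q$ has a finite filtration whose factors are finitely generated
graded $\bar R$-modules. Hence each $Q_{\leq j}$ is a $D_{\leq0}$-module of
finite length, with all composition factors equal to $\kappa$, and by
\eqref{dimZ}
\begin{equation}\label{length}
\length Q_{\leq j}=O(j^{\,n+d-\sigma}).
\end{equation}
In particular
$$S=\{q\in Q:\fn q=0\}$$
is a nonzero $\kappa$-vector space, on which $\bA$ acts $\kappa$-linearly. We put
$S_{\leq j}=S\cap Q_{\leq j}$.

Next we choose coordinates. The graded $\kappa$-space
$W=\Omega_{R/\C}\otimes_R\kappa$ has dimension $2n$. It contains $\fm/\fm^2$, and
the quotient $\Omega_{\kappa/\C}$ has dimension $\sigma$ and lies in degree $0$.
The Poisson bracket gives a symplectic form on $W$ which pairs $W_i$ with
$W_{k-i}$. Put
$$r=\dim_\kappa(\fm/\fm^2)_{\leq0},\qquad
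2m=\dim_\kappa\bigoplus_{0<i<k}W_i.$$
Both $W_{\leq0}$ and $W_{\geq k}$ have dimension $r+\sigma$, so
\begin{equation}\label{count}
n=r+\sigma+m.
\end{equation}
We can therefore find homogeneous elements of $\fm$ as follows:
\begin{itemize}
\item $u_1,\dots,u_r$ and $v_1,\dots,v_r$, with $\deg u_i\leq0$,
$\deg v_i=k-\deg u_i$ and $\{u_i,v_l\}\equiv\delta_{il}$ modulo $\fm$;
\item $x_1,\dots,x_m$ and $y_1,\dots,y_m$, with
$0<\deg x_1\leq\dots\leq\deg x_m\leq k/2$ and $\deg y_i=k-\deg x_i$, such that
$\{x_i,x_l\}\equiv0$ and $\{y_l,x_i\}\equiv\delta_{il}$ modulo $\fm$.
\end{itemize}
We lift them to elements of $D$ of the same degrees, denoted by the same letters.

The next two lemmas are variants of the computation behind Kashiwara's lemma for
$D$-modules. A Kashiwara equivalence for attracting sets in quantized symplectic
varieties is proved in \cite{BDMN}. We need only an estimate, which we prove
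directly.

\begin{lem}\label{socle}
$\dim_\kappa S_{\leq j}=O(j^{\,m+d})$.
\end{lem}

\begin{proof}
For $\alpha\in\Z_{\geq0}^r$ let $u^\alpha$ and $v^\alpha$ be the ordered
monomials, and put $|\alpha|=\sum\alpha_i$ and
$\|\alpha\|=\sum\alpha_i\deg v_i$. Let $q\in S$, and let $b\in D_{\leq0}$ have
image $\bar b\in\kappa$. Since each $u_i$ kills $q$, we have
$$u^\beta bv^\alpha q=\bigl((\ad u)^\beta(bv^\alpha)\bigr)q,\qquad
(\ad u)^\beta(bv^\alpha)\in D_{\leq\|\alpha\|-\|\beta\|}.$$
If $\|\alpha\|<\|\beta\|$, this element of $D$ lies in $\fn$. If
$\|\alpha\|=\|\beta\|$, its class in $R_0$ is obtained by applying $|\beta|$ of
the derivations $\{u_i,-\}$ to the symbol of $bv^\alpha$. Modulo $\fm$, only the
terms in which every factor $v_l$ is differentiated survive. It follows that
\begin{equation}\label{triangular}
u^\beta bv^\alpha q=\delta_{\alpha\beta}\,\beta!\,\bar bq
\end{equation}
whenever $\|\alpha\|<\|\beta\|$, or $\|\alpha\|=\|\beta\|$ and
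$|\alpha|\geq|\beta|$.

Let $q_1,\dots,q_h$ be a $\kappa$-basis of $S_{\leq j}$. The elements
$v^\alpha q_i$ with $\|\alpha\|\leq j$ lie in $Q_{\leq2j}$. List them by
increasing $\|\alpha\|$, breaking ties first by decreasing $|\alpha|$ and then
arbitrarily. If some $v^\beta q_i$ were a $D_{\leq0}$-linear combination of its
predecessors, then applying $u^\beta$ and using \eqref{triangular} would express
$q_i$ as a $\kappa$-linear combination of the other $q_l$. So
$$\length Q_{\leq 2j}\geq h\cdot\#\{\alpha:\|\alpha\|\leq j\}
\geq\varepsilon hj^{\,r}$$
for a constant $\varepsilon>0$. Now apply \eqref{length} and \eqref{count}.
\end{proof}

\begin{lem}\label{pair}
Let $E\neq0$ be a vector space over a field $K$ of characteristic zero. Let
$\Sigma$ be a finite set of operators on $E$, and let $x,y$ be operators such
that $[y,x]=1$ and $x$ commutes with $\Sigma$. Suppose that
$(E,\Sigma\cup\{x,y\})$ has growth at most $h$ over $K$. Define $K'$ and $E'$ as
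follows:
\begin{enumerate}
\item if $E$ is torsion-free over $K[x]$, then $K'=K(x)$ and
$E'=K'\otimes_{K[x]}E$;
\item otherwise $K'=K[x]/(f)$ and $E'=\ker f(x)$, where $f$ is an irreducible
polynomial for which this kernel is nonzero.
\end{enumerate}
Then $(E',\Sigma)$ has growth at most $h-1$ over $K'$.
\end{lem}

\begin{proof}
It suffices to consider vectors $q$ in $E\cap E'$. Let $q_1,\dots,q_a$ be images
of $q$ under words of length at most $j$ in $\Sigma$, linearly independent over
$K'$.

In the first case the vectors $x^iq_l$ with $0\leq i\leq j$ are linearly
independent over $K$. In the second case the same holds for the vectors $y^iq_l$.
Indeed, for $e\in E'$ we have $f(x)^iy^{i'}e=0$ when $i'<i$, while
$f(x)^iy^ie=i!\,(-f'(x))^ie$, and $f'(x)$ is nonzero in $K'$.

In both cases we have found $(j+1)a$ independent images of $q$ under words of
length at most $2j$ in $\Sigma\cup\{x,y\}$. Thus $(j+1)a=O(j^h)$.
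\end{proof}

\begin{proof}[Proof of Proposition \ref{module}]
We have $[D_{\leq0},D_{<k}]\subset D_{<0}\subset\fn$. So the elements of $D_{<k}$
preserve $S$ and act $\kappa$-linearly on it. This applies to the $x_i$ and the
$y_i$. The commutators $[x_i,x_l]$, and $[y_l,x_i]$ for $i\leq l$, lie in
$D_{\leq0}$, and therefore act on $S$ through their images in $\kappa$. Hence, as
operators on $S$,
$$[x_i,x_l]=0\quad\text{for all }i,l,\qquad
[y_l,x_i]=\delta_{il}\quad\text{for }i\leq l.$$
All these operators commute with the right action of $\bA$.

Let $\Sigma_i$ consist of a finite set of generators of $A$ together with the
$x_l$ and $y_l$ for $l>i$. Each of them raises degrees by a bounded amount, so
$(S,\Sigma_0)$ has growth at most $m+d$ over $\kappa$ by Lemma \ref{socle}. Apply
Lemma \ref{pair} successively for $i=1,\dots,m$, with $x=x_i$, $y=y_i$ and
$\Sigma=\Sigma_i$. Each step replaces the space by a subspace or a localization.
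It therefore preserves the relations among the remaining operators and
torsion-freeness over $\bA$. After $m$ steps we obtain the required field and
module.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the upper bound. Over $A'$ this is the usual argument by
localization and multiplicities, as in \cite{AG}. The idea of returning from $A'$
to $A$ through Harish-Chandra bimodules was used by Losev \cite[\S4]{Lo} to show
that $A$ has finite length as a bimodule.

\begin{lem}\label{upper}
Let $M$ be a finitely generated $A$-module and let $c\geq0$ be an integer with
$\rho(M)\leq c$. In every descending chain of submodules of $M$, all but finitely
many factors have $\rho<c$. Consequently $\Kdim M\leq\rho(M)$.
\end{lem}

\begin{proof}
The second assertion follows from the first by induction on $\rho(M)$. We prove
the first for all modules killed by an ideal $I$. It is trivial for $I=A$, and by
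noetherian induction we may assume it for all ideals strictly containing $I$.

If $I$ is not prime, there are ideals $I_1,I_2\supsetneq I$ with
$I_1I_2\subset I$. The assertion holds for $I_2M$ and for $M/I_2M$, and hence for
$M$.

Now let $I$ be prime and $\bA=A/I$. Take $B$ as in Lemma \ref{bimodule}, and put
$$B^*=\Hom_A(B,\bA),\qquad T=\sum_{\phi\in B^*}\phi(B).$$
Since $B$ embeds in a free right $\bA$-module, $T$ is a nonzero two-sided ideal
of $\bA$.

Let $M_0\supset M_1\supset\cdots$ be a chain in $M$, and let $N_i$ be the image
of $B\otimes_AM_i$ in $B\otimes_AM$. By Lemma \ref{HC} and \eqref{rhoN}, the
support of $\Loc(B\otimes_AM)$ has dimension at most $n+c$. By additivity of
multiplicities, only finitely many of the sheaves $\Loc(N_i/N_{i+1})$ have
support of dimension $n+c$. After discarding the first terms of the chain, we
have $\rho(N_i/N_{i+1})<c$ for all $i$.

The map $B^*\otimes_{A'}B\otimes_AM\to M$ given by
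$\phi\otimes b\otimes e\mapsto\phi(b)e$ sends $B^*\otimes_{A'}N_i$ onto $TM_i$.
It therefore induces surjections
$$B^*\otimes_{A'}(N_i/N_{i+1})\longrightarrow TM_i/TM_{i+1}.$$
By Lemma \ref{HC} we get $\rho(TM_i/TM_{i+1})<c$, and hence
$\rho(TM_0/TM_{i+1})<c$, for all $i$. The kernel of the surjection
$$M_i/M_{i+1}\longrightarrow(M_i+TM_0)/(M_{i+1}+TM_0)$$
is a quotient of $(M_i\cap TM_0)/TM_{i+1}$, so it has $\rho<c$. The targets are
the factors of a chain in $M_0/TM_0$. This module is killed by an ideal strictly
containing $I$, so almost all of the targets have $\rho<c$ as well.
\end{proof}

For the lower bound we specialize the module of Proposition \ref{module}.
Extension of scalars was used by Resco \cite{Re} to relate Krull dimension and
transcendence degree; the version needed here involves growth instead.

\begin{ntn}\label{adapted}
Let $K$ be a finitely generated extension of $\C$, let $E$ be an
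$A\otimes K$-module of growth at most $h$, and let $M\subset E$ be a finitely
generated $A$-submodule with a good filtration. For an affine subalgebra
$C\subset K$ with fraction field $K$, we filter $CM\subset E$ by the
$CM_{\leq j}$. By generic freeness, after inverting one element of $C$ all the
graded pieces are projective over $C$. We then call $C$ \emph{adapted} to $M$. In
that case $CM$ is projective over $C$. Moreover, for every residue field $K'$ of
$C$ the module $CM\otimes_CK'$ has growth at most $h$ over $K'$, since its
filtered pieces have dimension $\dim_KKM_{\leq j}$.
\end{ntn}

\begin{lem}\label{lower}
In this situation, if $M\neq0$ then $\Kdim M\geq\GK M-h$.
\end{lem}

\begin{proof}
Put $g=\GK M$. We use induction on the transcendence degree of $K$. If $K=\C$
then $g\leq h$ and there is nothing to prove, so assume $K\neq\C$.

The sum of the $A$-submodules of $E$ of Gelfand--Kirillov dimension less than $g$
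is stable under $K$ and does not contain $M$. Factor it out, and replace $M$ by a
critical submodule of its image. This does not change $g$ and does not increase
$\Kdim M$. So we may assume that $M$ is critical.

Choose $C$ adapted to $M$ and an element $t\in C\smallsetminus\C$. After
localizing further we may assume that $C$ is smooth over $\C[t]$. Put
$N=\C[t]M$ and $N_j=\C[t]M_{\leq j}$. Then $N_j$ is free over $\C[t]$, of some
finite rank $r_j$. The spaces $CM/N_j$ have countable dimension, so $t$ has only
countably many eigenvalues on them. Choose $\lambda\in\C$ different from all
these eigenvalues and such that $C/(t-\lambda)\neq0$. Let $M'$ be the image of
$M$ in $CM/(t-\lambda)CM$. By the choice of $\lambda$, the image of $M_{\leq j}$
is $N_j/(t-\lambda)N_j$, of dimension $r_j$. So $M'\neq0$, and $r_j=O(j^{g'})$
with $g'=\GK M'$.

We claim that $g'\geq g-1$. Consider the finitely generated $\C[X][t]$-module
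$\gr N=\bigoplus N_j/N_{j-1}$. Its generic fibre over $\C[t]$ has dimension $g'$.
Each closed fibre has graded pieces of dimension at most $r_j$, so its support
has dimension at most $g'+1$. Thus the support of $\gr N$ has dimension at most
$g'+1$. McConnell and Stafford \cite[\S1]{MS} showed that, over a nonnegatively
filtered algebra whose associated graded algebra is commutative and affine, a
module with a good filtration has the same Gelfand--Kirillov dimension as its
associated graded module, even if the filtered pieces are infinite dimensional.
Applying this to $A[t]$, with $t$ in degree $0$, gives
$$g\leq\GK_{A[t]}N\leq g'+1.$$

The reduced ring $C/(t-\lambda)$ embeds in a finite product of residue fields
$K_i$ of $C$, each of smaller transcendence degree than $K$. As $CM$ is flat over
$C$, the module $M'$ embeds in $\prod_iCM\otimes_CK_i$. Its image $M''$ in one of
the factors is nonzero of Gelfand--Kirillov dimension $g'$, and by induction
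$\Kdim M''\geq g'-h$. If $M\to M''$ is injective, then $g'=g$ and we are done.
Otherwise, since $M$ is critical,
$$\Kdim M\geq\Kdim M''+1\geq g'+1-h\geq g-h.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) Since $A^{\mathrm{op}}$ is of the same kind as $A$, it is enough to consider
left modules. Put $d=\frac12\GK A/I$. Lemmas \ref{upper} and \ref{rank} give
$$\Kdim A/I\leq\rho(A/I)\leq d.$$
The ideal $I$ contains a product of primes which contain $I$, so one of these
primes $P$ has $\GK A/P=2d$. Let $E$ be the module given by Proposition
\ref{module} for $P$. It is torsion-free, so $A/P$ embeds in a finite direct sum
of copies of $E$, and this sum still has growth at most $d$. By Lemma
\ref{lower},
$$\Kdim A/I\geq\Kdim A/P\geq2d-d=d.$$

2) Put $\bA=A/P$ and $d=\frac12\GK\bA$. The bimodule $A$ has finite length
\cite[Theorem 1.3]{Lo}. Hence the prime ring $\bA$ has a smallest nonzero ideal
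$J$, and $J^2=J$. Take $E$ as in Proposition \ref{module}. It is faithful over
$\bA$, so there is $q\in E$ with $Jq\neq0$. Let $C$ be adapted to $M=Aq$. Since
$CM$ is projective over $C$, there is a maximal ideal $\mathfrak a\subset C$ such
that $Jq$ has nonzero image in $M_1=CM/\mathfrak aCM$.

The $\bA$-module $M_1$ is finitely generated, with $\GK M_1\leq d$ and
$JM_1\neq0$. Let $L$ be a simple quotient of $JM_1$. Then $JL=L$, so the
annihilator of $L$ in $A$ is $P$, and $\GK L\leq d$. The Bernstein inequality
\cite[Theorem 1.1]{Lo} says that $\GK L\geq\frac12\GK\bA$, so $\GK L=d$. Finally,
a simple module for which this inequality is an equality is holonomic
\cite[Proposition 3.9]{Th}.
\end{proof}

\begin{rem}
Let $e$ be a nilpotent element of a semisimple Lie algebra $\fg$. The central
reductions of the finite $W$-algebra $U(\fg,e)$ are quantized conical symplectic
resolutions \cite[\S2.2]{Lo}, with $\tX$ the Slodowy variety of $e$. Their Krull
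dimension is therefore the dimension of the Springer fibre of $e$, for regular
and singular central characters alike. The theorem also gives the Krull dimension
of every primitive factor of $U(\fg,e)$. For a smooth Nakajima quiver variety
with Cartan matrix $C$, dimension vector $v$ and framing $w$, the global sections
of any quantization have Krull dimension $v\cdot w-\frac12\,v\cdot Cv$, whether
or not localization holds.
\end{rem}

\begin{rem}
Both bounds use the smoothness of $\tX$: the upper bound through \eqref{rhoN},
and the lower bound through \eqref{count}. The argument does not cover
quantizations of conical symplectic singularities which have no symplectic
resolution.
\end{rem}

\end{document}
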